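\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SW}{\mathcal{SW}(m)}
\newcommand{\ns}{\mathfrak{ns}}
\newcommand{\cF}{\mathcal F}
\newcommand{\hf}{\tfrac12}
\newcommand{\vac}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[The Ramond sector of the super triplet]{The Ramond sector of the $N=1$ triplet
vertex operator superalgebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adamovi\'c and Milas that the twisted Zhu algebra
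of $\SW$ is finite-dimensional and has exactly $2m+1$ graded irreducible modules. The
decisive relation in this algebra comes from a dimension count. A null vector produces a
subspace of dimension at most $2m+2$ that is stable under $G(0)$, and lattice modules supply
$2m+2$ eigenvalues. The proof needs no constant term identities, fusion rules or embedding
structure of Ramond Fock modules. As an application we recover the twisted characters and
the dimension $9m+3$ of the modular closure.
\end{abstract}

\keywords{Vertex operator superalgebras; Ramond sector; Zhu's algebra}
\subjclass[2020]{17B69, 17B68, 81R10}
\maketitle

\section{Introduction}

A vertex operator superalgebra has two natural sectors: its ordinary modules, and the modules
twisted by the parity automorphism $\sigma$. For the super triplet algebras $\SW$, $m\ge1$,
Adamovi\'c and Milas classified the irreducible objects of the first sector in \cite{AM1} and
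of the second in \cite{AM2}.

The proof in \cite{AM2} follows the pattern of \cite{AM0}. Ramond fusion rules and the
structure theory of Fock modules \cite{IK} are used to construct irreducible modules. A
polynomial relation in Zhu's algebra is then computed as a double residue involving twisted
fermionic normal ordering, and it is factored by a binomial identity. An analysis of
$\mathfrak{sl}_2$-relations completes the list. The later paper \cite{AM3} starts from these
results and uses further constant term identities to show that the twisted Zhu algebra has
dimension $12m+8$. The recent work \cite{N1,N2} concerns the untwisted tensor category and the
automorphism group.

This note gives a more direct proof of the classification. Put $p=2m+1$,
$c=\frac32-\frac{12m^2}{p}$, and
\[
I=\{r\in\hf+\Z:\ |r|<p/2\},\qquad J=\{r\in\hf+\Z:\ p/2\le |r|<p\}.
\]
Thus $|I|=2m$ and $|J|=2m+2$. We prove the following precise form of \cite[Theorem 1.1]{AM2}.

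\begin{theorem}\label{main}
The algebra $A_\sigma(\SW)$ has dimension at most $12m+8$.
\begin{enumerate}
\item[(i)] It has exactly $4m+2$ irreducible modules $U_r$, $r\in I\cup J$. The superconformal
vector acts on $U_r$ by $r/\sqrt{2p}$. The dimension of $U_r$ is $1$ for $r\in I$ and $2$ for
$r\in J$.
\item[(ii)] It has exactly $2m+1$ irreducible $\Z_2$-graded modules, namely
$U_r\oplus U_{-r}$ with $r>0$.
\item[(iii)] The superalgebra $\SW$ has exactly $4m+2$ irreducible $\sigma$-twisted modules and
exactly $2m+1$ irreducible $\Z_2$-graded ones. Their top components are the modules in
\textup{(i)} and \textup{(ii)}, of weight $\frac c{24}+\frac{r^2}{2p}$.
\end{enumerate}
\end{theorem}

The new step is Proposition \ref{key}. For two of the generators, $H$ and $F$, the bracket
$[H(n),F(-n)]$ acts on top components as a polynomial in $n$. Its coefficients, those of its
superpartner, and the product $H(0)F(0)$ span a space of dimension at most $2m+2$. The null
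vector of $F$ shows that this space is stable under $G(0)$. Since $2m+2$ eigenvalues are visible
in lattice modules, there are no others. The modules themselves are obtained by comparing
weights.

Besides Zhu's theory and the standard free field modules, the proof uses one structural fact:
the spanning set \eqref{span} of $\SW$ itself. It comes from \cite{AM1}, and the original proof
also relies on it. No result of \cite{AM2} or \cite{AM3} is assumed, but several of their ideas
are kept. The centrality of $G(0)$, the formula for $H(0)^2$, the vanishing of $Q^2e^{-2\alpha}$
in Zhu's algebra and the choice of lattice modules are from \cite{AM2}. The use of the screening
operator on Zhu's algebra is from \cite{AM0,AM3}, which also contain untwisted analogues of the
relation in Proposition \ref{key}. Our recursion is a mode form of the null vector equations of
\cite{BPZ}.

Section \ref{prelim} fixes notation. Section \ref{gens} gives generators of Zhu's algebra, and
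Section \ref{lattice} constructs the modules $U_r$. Theorem \ref{main} is proved in Section
\ref{class}. Section \ref{chars} is an application: it derives the characters and the second
theorem of \cite{AM2}.

\section{Preliminaries}\label{prelim}

\subsection{The super triplet}
Let $L=\Z\alpha$ with $\langle\alpha,\alpha\rangle=p$, and let $\cF$ be the vertex superalgebra
of one free fermion $\phi$. The vector
\[
\tau=p^{-1/2}\bigl(\alpha(-1)\phi(-\hf)+2m\,\phi(-\tfrac32)\bigr)\vac
\]
makes $V_L\otimes\cF$ a module of central charge $c$ for the Neveu--Schwarz algebra $\ns$. We say
that $M(1)e^{k\alpha}\otimes\cF$ has \emph{charge} $k$. Its lowest weight space is spanned by the
singular vector $e^{k\alpha}$, of weight $pk^2/2-mk$. In particular,
\begin{equation}\label{low}
\text{charge $-1$ starts in weight } h:=2m+\hf,\qquad
\text{charge $-2$ starts in weight } 6m+2 .
\end{equation}
The screening operator $Q=\Res_xY(e^\alpha\otimes\phi(-\hf)\vac,x)$ is an even derivation. It
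commutes with $\ns$ and raises the charge by one. By \cite[Sections 6 and 9]{AM1}, the
subalgebra $V=\SW$ is
\begin{equation}\label{span}
V=\sum_{k\ge0}\sum_{j=0}^{2k}U(\ns)\,Q^je^{-k\alpha},\qquad\text{and}\qquad
Q^{2k+1}e^{-k\alpha}=0 .
\end{equation}
Let $V^0$ be its charge zero subalgebra, the super singlet.

The vectors $F=e^{-\alpha}$, $H=QF$ and $E=Q^2F$ are odd and singular of weight $h$. For
$X\in\{E,F,H\}$ put $\wh X=G(-\hf)X$, an even vector of weight $p$. We have
\begin{equation}\label{null}
p\,G(-\tfrac32)X=L(-1)\wh X .
\end{equation}
Indeed, for $X=F$ both sides equal $\sqrt p\,(\alpha(-1)\phi(-\hf)-\phi(-\tfrac32))F$, and the
other cases follow by applying $Q$.

\subsection{Twisted modules and Zhu's algebra}
Let $V'$ be $V$ or $V^0$. We write $u_jv$ for the products in $V'$. On a $\sigma$-twisted module we
write $Y(u,x)=\sum_{n\in\Z}u(n)x^{-n-\wt u}$ and $G(n)=\tau(n)$. All brackets are supercommutators.
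The twisted Jacobi identity gives
\begin{gather}
[u(k),v(n)]=\sum_{j\ge0}\binom{k+\wt u-1}{j}(u_jv)(k+n),\label{comm}\\
\sum_{j\ge0}\binom{\wt u-1}{j}(u_{j-1}v)(n)
=\sum_{k<0}u(k)v(n-k)+(-1)^{|u||v|}\sum_{k\ge0}v(n-k)u(k).\label{norm}
\end{gather}
For $X\in\{E,F,H\}$, formula \eqref{comm} yields
\begin{equation}\label{GX}
[G(k),X(n)]=\wh X(k+n),\qquad [G(k),\wh X(n)]=(4mk-n)X(k+n).
\end{equation}

The twisted Zhu algebra is $A_\sigma(V')=V'/O(V')$. Here $O(V')$ is spanned by the vectors
\begin{equation}\label{O}
\Res_x\,x^{j}(1+x)^{\wt u}\,Y(u,x)v,\qquad j\le-2 ,
\end{equation}
and the product $u*v$ is the same residue with $j=-1$. The class of $u$ is denoted by $[u]$. We
use the following standard results \cite[Sections 3, 5 and 6]{DZ}, \cite{Xu}.
\begin{itemize}
\item For a twisted module $M$, the space $\Omega(M)$ of vectors killed by all $u(n)$ with $n>0$ is
an $A_\sigma(V')$-module, on which $[u]$ acts by $u(0)$.
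\item Each $A_\sigma(V')$-module $U$ is the top component of a unique $\Z_{\ge0}$-graded twisted
module $L(U)$ that is generated by $U$ and has no nonzero graded submodule meeting $U$ trivially.
\item The map $U\mapsto L(U)$ is a bijection between the irreducible objects.
\end{itemize}
By the uniqueness of $L(U)$, there is the same bijection for modules that carry a compatible
grading by parity or by charge. Taking $U=A_\sigma(V')$, we see that every identity between zero
modes that holds on all top components holds in $A_\sigma(V')$.

Twisted modules are assumed to be $\Z_{\ge0}$-gradable. As noted in \cite{AM2}, this is no
restriction for $V$, by its $C_2$-cofiniteness \cite{AM1} and the argument of
\cite[Proposition 5.6]{ABD}.

We write
\[
A=A_\sigma(V),\qquad g=[\tau],\qquad \theta=\sqrt{2p}\,g .
\]
The operator $Q$ preserves $O(V)$, so it acts on $A$ as a derivation, and $Qg=0$.

\section{Generators of Zhu's algebra and the super singlet}\label{gens}

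\begin{lemma}\label{basic}
Let $V'$ be $V$ or $V^0$.
\begin{enumerate}
\item[(i)] If $v\in V'$ is singular, the image of $U(\ns)v$ in $A_\sigma(V')$ lies in the
$\C[g]$-bimodule generated by $[v]$.
\item[(ii)] Let $X\in\{E,F,H\}\cap V'$, and let $u$ lie in the top component of a twisted module.
For $n\ge0$,
\begin{equation}\label{rec}
\sum_{j=1}^{n}G(-j)X(j-n)u-X(-n)G(0)u=\Bigl(\frac np-\frac12\Bigr)\wh X(-n)u .
\end{equation}
Moreover, $g[X]=[X]g=\hf[\wh X]$ in $A_\sigma(V')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on weight. The space $U(\ns)v$ is spanned by $v$ and the vectors $\tau_jw$,
where $j\le0$ and $w\in U(\ns)v$ is homogeneous. Such a $w$ has smaller weight than $\tau_jw$.
Work modulo the classes of the vectors $\tau_iw$ with $i>j$, which also have smaller weight. Then
$[\tau_jw]$ equals $0$ if $j\le-2$, by \eqref{O}. It equals $g[w]$ if $j=-1$, and the
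supercommutator of $g$ and $[w]$ if $j=0$, by \eqref{comm}.

(ii) Apply \eqref{norm} to $\tau$ and $X$, with $-n$ in place of $n$. By \eqref{null} and
$(L(-1)\wh X)(-n)=(n-p)\wh X(-n)$, the left side is
\[
\bigl(G(-\tfrac32)X\bigr)(-n)+\hf\wh X(-n)=\Bigl(\frac np-\frac12\Bigr)\wh X(-n).
\]
On $u$ the right side reduces to the left side of \eqref{rec}. The case $n=0$ gives
$[\wh X]=2[X]g$, while \eqref{GX} gives $[\wh X]=g[X]+[X]g$.
\end{proof}

\begin{proposition}\label{gen}
The element $g$ is central in $A$, and $A$ is spanned over $\C[g]$ by $1,[E],[F],[H]$.
\end{proposition}

\begin{proof}
For $k\ge2$ the series $Y(F,x)e^{-(k-1)\alpha}$ begins with $\pm x^{(k-1)p}e^{-k\alpha}$. Taking
$j=-(k-1)p-1$ in \eqref{O} shows that $e^{-k\alpha}\in O(V)$. Hence $[Q^je^{-k\alpha}]=0$ for
all $j\ge0$ and $k\ge2$. Now use \eqref{span} and Lemma \ref{basic}.
\end{proof}

For $s\in\C$ and $\epsilon=\pm1$, let $\Phi(s,\epsilon)$ be the $\sigma$-twisted Fock module of
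$M(1)\otimes\cF$ whose top component is a line $\C v$ with
\[
\alpha(0)v=(s+m)v,\qquad \phi(0)v=\tfrac{\epsilon}{\sqrt2}\,v
\]
(see \cite{FFR}). It is a twisted $V^0$-module. Define the even polynomial
\[
b(x)=\binom{x+m-\frac12}{2m}=\frac1{(2m)!}\prod_{r\in I}(x-r).
\]

\begin{lemma}\label{fock}
The vector $v$ has weight $\frac c{24}+\frac{s^2}{2p}$, and
\[
\theta v=\epsilon s\,v,\qquad H(0)v=\pm\tfrac{\epsilon}{\sqrt2}\,b(s)\,v ,
\]
where the sign $\pm$ does not depend on $s$ or $\epsilon$.
\end{lemma}

\begin{proof}
On $v$, the zero mode of $\alpha(-n_1)\cdots\alpha(-n_k)\phi(-j-\hf)\vac$ acts as
$\binom{-1/2}{j}\phi(0)\prod_i\bigl((-1)^{n_i-1}\alpha(0)\bigr)$. Hence
$G(0)v=p^{-1/2}(\alpha(0)-m)\phi(0)v$. This gives $\theta v$, and also the weight, since
$L(0)=G(0)^2+c/24$. By the definition of $Q$,
\[
H=\pm\Res_x\,x^{-p}\exp\Bigl(\sum_{n\ge1}\frac{\alpha(-n)}nx^n\Bigr)
\sum_{j\ge0}x^j\phi(-j-\hf)\vac .
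\]
Therefore $H(0)v=\pm\Res_x\,x^{-p}(1+x)^{s+m-1/2}\phi(0)v$.
\end{proof}

\begin{proposition}\label{Hsq}
In $A$ we have $[H]^2=\hf\, b(\theta)^2$.
\end{proposition}

\begin{proof}
The vector $H*H$ has charge zero, and its components have weight at most $4m+1<6m+2$. By
\eqref{span} it lies in $U(\ns)\vac+U(\ns)H$. Lemma \ref{basic} then gives
$[H]^2=P(\theta)+R(\theta)[H]$ in $A_\sigma(V^0)$, for some polynomials $P$ and $R$. On the tops of
$\Phi(s,1)$ and $\Phi(-s,-1)$ the element $\theta$ acts by $s$, while $[H]$ takes the two values
$\pm b(s)/\sqrt2$. As $s$ is arbitrary, $R=0$ and $P=b^2/2$. Finally apply the natural
homomorphism $A_\sigma(V^0)\to A$.
\end{proof}

\section{Twisted $V_L\otimes\cF$-modules}\label{lattice}

For $s\in\hf+\Z$, the tensor product of a twisted lattice module with a twisted fermion module is
a $\sigma$-twisted $V_L\otimes\cF$-module
\[
N(s,\epsilon)=\bigoplus_{k\in\Z}\Phi\bigl(s+kp,(-1)^k\epsilon\bigr)
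\]
(see \cite{FFR,Xu}). We call the $k$-th summand its part of charge $k$. The operator $Q$ acts on
this module, preserves weights, raises the charge by one, and satisfies $[Q,u(n)]=(Qu)(n)$. We
regard $N(s,\epsilon)$ as a twisted $V$-module.

\begin{proposition}\label{modules}
For every $r\in I\cup J$ there is an irreducible $A$-module $U_r$ on which $\theta$ acts by $r$.
If $r\in I$, then $\dim U_r=1$. If $r\in J$, then $\dim U_r=2$ and $[H][F]$ acts nontrivially
on $U_r$.
\end{proposition}

\begin{proof}
If $r\in I$, then $|r+kp|>|r|$ for all $k\ne0$. So the lowest weight space of $N(r,1)$ is a line,
which we take for $U_r$.

Let $r\in J$. Put $s=-|r|$ and choose $\epsilon$ with $\epsilon s=r$. Let $v$ be the top vector of
$\Phi(s,\epsilon)\subset N(s,\epsilon)$, and set
\[
U_r=\C v+\C Qv .
\]
Since $-p<s<0$, we have $|s+kp|>|s|$ unless $k\in\{0,1\}$. Hence:
\begin{itemize}
\item[$(*)$] every nonzero homogeneous vector of charge $k\notin\{0,1\}$ has weight greater than
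$\wt v$, and every one of charge $0$ has weight at least $\wt v$.
\end{itemize}
In particular $Q^2v=0$, so $U_r$ is stable under $Q$.

We claim that $U_r\subset\Omega(N(s,\epsilon))$. Let $K$ be the span of the homogeneous $u\in V$ such
that $u(n)U_r=0$ for all $n>0$. It is stable under $Q$, because $U_r$ is. By $(*)$, it contains
every element of $V$ of negative charge. It also contains $U(\ns)\vac$, since the positive modes of
these vectors kill $v$ and commute with $Q$. By \eqref{span}, $K=V$, which proves the claim.

By Lemma \ref{fock}, $\theta$ acts on $U_r$ by $r$, and $H(0)v=\beta v$ with $\beta\neq0$. By $(*)$,
$F(0)v=0$ and $E(0)Qv=0$. The identities $H(0)=[Q,F(0)]$ and $E(0)=[Q,H(0)]$, together with
$Q^2v=0$, now give
\[
F(0)Qv=-\beta v,\qquad E(0)v=2\beta\,Qv,\qquad H(0)Qv=-\beta\,Qv .
\]
For the middle formula, expand $E(0)=Q^2F(0)-2QF(0)Q+F(0)Q^2$. The first formula shows that
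$Qv\ne0$. By Proposition \ref{gen}, $U_r$ is a two-dimensional $A$-module. It is irreducible by
the displayed formulas, and $H(0)F(0)Qv=-\beta^2v\neq0$.
\end{proof}

\section{Classification of $\sigma$-twisted $\SW$-modules}\label{class}

Put $\ell(x)=\prod_{r\in J}(x-r)$.

\begin{proposition}\label{key}
In $A$ we have $\ell(\theta)[X]=0$ for $X\in\{E,F,H\}$.
\end{proposition}

\begin{proof}
We work on the top component of $M=L(A)$ and identify elements of $A$ with the operators they
define there.

\emph{Step 1: two polynomials.} Define polynomials with coefficients in $A$ by
\[
f(x)=\sum_{j\ge0}\binom{x+h-1}{j}[H_jF],\qquad
\wh f(x)=\sum_{j\ge0}\binom{x+p-1}{j}[\wh H_jF].
\]
By \eqref{comm}, $f(n)=[H(n),F(-n)]$ and $\wh f(n)=[\wh H(n),F(-n)]$ on $M(0)$ for all $n\in\Z$. The
vectors $H_jF$ and $\wh H_jF$ have charge $-1$ and weights $2h-j-1$ and $p+h-j-1$. So \eqref{low}
gives
\[
\deg f\le2m-1,\qquad \deg\wh f\le 2m,
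\]
and the coefficient of $x^{2m}$ in $\wh f$ is a scalar multiple of $[F]$.

\emph{Step 2: $f$ is odd and $\wh f$ is even.} By \eqref{low}, $F_jF=\wh F_jF=0$ for $j\ge0$.
Applying $Q$ gives $H_jF=-F_jH$ and $\wh H_jF=-\wh F_jH$. By \eqref{comm}, this means
\[
f(n)=-[F(n),H(-n)]=-f(-n),\qquad \wh f(n)=[H(-n),\wh F(n)].
\]
Since $g$ is central, \eqref{GX} gives
\[
0=[G(0),[H(-n),F(n)]]=[\wh H(-n),F(n)]-[H(-n),\wh F(n)]=\wh f(-n)-\wh f(n).
\]

Let $W\subset A$ be the span of $w=[H][F]$, the $m$ odd coefficients of $f$, and the $m+1$ even
coefficients of $\wh f$. Then
\begin{equation}\label{dimW}
\dim W\le 2m+2 .
\end{equation}

\emph{Step 3: $gW\subset W$.} From $f(0)=0$ we get $[F][H]=-w$. Since $[\wh H]=2g[H]$, it follows
that $\wh f(0)=4gw$. Thus $gw\in W$.

For $n\ge0$, let $f_n$ and $\wh f_n$ be the restrictions of $H(n)F(-n)$ and $\wh H(n)F(-n)$ to
$M(0)$. For $n\ge1$ they equal $f(n)$ and $\wh f(n)$, while $f_0=w$ and $\wh f_0=2gw$. So all of
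them lie in $W$.

Fix $n\ge1$ and put $\kappa=\frac np-\frac12$. For $1\le j\le n$, the modes $H(n)$ and $\wh H(n)$
kill $M(n-j)$. On this space \eqref{GX} therefore gives
\[
H(n)G(-j)=\wh H(n-j),\qquad \wh H(n)G(-j)=(4mj+n)H(n-j).
\]
On $M(0)$, the identity $\wh F(-n)=G(0)F(-n)+F(-n)G(0)$, together with \eqref{GX} and the centrality
of $g$, gives
\[
H(n)\wh F(-n)=\wh f_n,\qquad \wh H(n)\wh F(-n)=nf_n+2g\wh f_n .
\]
Now apply $H(n)$, and then $\wh H(n)$, to \eqref{rec} with $X=F$. We obtain
\begin{equation}\label{two}
gf_n=\sum_{j=1}^n\wh f_{n-j}-\kappa\wh f_n,\qquad
\frac{2n}{p}\,g\wh f_n=\sum_{j=1}^n(4mj+n)f_{n-j}-\kappa nf_n .
\end{equation}
Hence $gf(n)$ and $g\wh f(n)$ lie in $W$ for all $n\ge1$. The coefficients of a polynomial are
linear combinations of its values at positive integers, so $gW\subset W$.

\emph{Step 4: counting.} Let $\mu$ be the minimal polynomial of multiplication by $\theta$ on $W$.
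Then $\mu(\theta)w=0$. For $r\in J$, the element $w$ acts nontrivially on $U_r$, so $\mu(r)=0$.
Since $|J|=2m+2$, the bound \eqref{dimW} forces $\mu=\ell$ and $\dim W=2m+2$. In particular, none
of the $2m+2$ vectors spanning $W$ is zero. One of them is a multiple of $[F]$, by Step 1. So
$[F]\in W$ and $\ell(\theta)[F]=0$. Applying $Q$ once and twice gives the other two relations.
\end{proof}

\begin{remark}
For $m=1$, write $f=a_1x$ and $\wh f=a_0+a_2x^2$. Step 3 gives
\[
gw=\tfrac14a_0,\qquad ga_1=\tfrac23a_0+\tfrac16a_2,\qquad
ga_0=\tfrac{15}2w-a_1,\qquad ga_2=\tfrac54a_1 .
\]
The characteristic polynomial of this map is $(x^2-\frac9{24})(x^2-\frac{25}{24})$, in agreement
with $J=\{\pm\frac32,\pm\frac52\}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{Hsq} and \ref{key} give $\ell(\theta)b(\theta)^2=0$. The element $\theta$ is
central, and $\ell$ has simple roots and is coprime to $b$. Hence
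\begin{equation}\label{blocks}
A\cong A/(b(\theta)^2)\times\prod_{r\in J}A/(\theta-r).
\end{equation}
In the first factor $\ell(\theta)$ is invertible, so $[E]$, $[F]$ and $[H]$ vanish there. By
Proposition \ref{gen}, this factor is a quotient of $\C[x]/(b^2)$. Thus it has dimension at most
$4m$, and its irreducible modules are exactly the $U_r$ with $r\in I$. For $r\in J$, the factor
$A/(\theta-r)$ is spanned by $1,[E],[F],[H]$ and has the two-dimensional irreducible module $U_r$.
So it is $M_2(\C)$. This proves (i) and the bound $\dim A\le4m+4(2m+2)=12m+8$.

Since $\theta$ is odd, the twist $U_r^\sigma$ is isomorphic to $U_{-r}$. It is not isomorphic to
$U_r$, because $r\ne0$. Hence $U_r\oplus U_r^\sigma$, graded by the involution that exchanges its
summands, is graded irreducible. Conversely, a graded irreducible module contains some $U_r$. Its
parity involution carries this submodule to a copy of $U_r^\sigma$. The sum of the two is direct and
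graded, so it is the whole module. Graded irreducible modules therefore correspond to the $2m+1$
pairs $\{r,-r\}$, which proves (ii). Part (iii) follows by applying $U\mapsto L(U)$.
\end{proof}

\begin{remark}
Comparing lowest weights, the pair $L(U_{\pm r})$, $r>0$, is the pair denoted in \cite{AM2} by
$R\Lambda(m+\hf-r)^\pm$ if $r\in I$, and by $R\Pi(2m+\frac32-r)^\pm$ if $r\in J$.
\end{remark}

\section{Characters and their modular properties}\label{chars}

Here we need one more input, the linkage principle for the Ramond algebra \cite{MR,IK}:
\begin{itemize}
\item[(L)] For $s\in\hf+\Z$, every irreducible highest weight subquotient of $\Phi(s,\epsilon)$ has
lowest weight $\frac c{24}+\frac{t^2}{2p}$ for some $t\equiv\pm s\pmod p$.
\end{itemize}
From now on $\tau$ is the modular parameter, $q=e^{2\pi i\tau}$, and $\eta$ is Dedekind's function.
Put
\begin{gather*}
\mathfrak f_0=q^{-\frac1{48}}\prod_{n\ge1}(1+q^{n-\frac12}),\qquad
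\mathfrak f_1=q^{-\frac1{48}}\prod_{n\ge1}(1-q^{n-\frac12}),\qquad
\mathfrak f_2=q^{\frac1{24}}\prod_{n\ge1}(1+q^n),\\
\Theta_r=\sum_{k\in\Z}q^{(r+kp)^2/2p},\qquad
\partial\Theta_r=\sum_{k\in\Z}(r+kp)\,q^{(r+kp)^2/2p}.
\end{gather*}
Let $\Theta_r^-$ and $\partial\Theta_r^-$ be the same sums with an extra factor $(-1)^k$. Let
$\chi_r$ be the trace of $q^{L(0)-c/24}$ on $L(U_{\pm r})$. The corresponding graded irreducible
module has character $2\chi_r$.

\begin{proposition}\label{charprop}
We have $\chi_{p/2}=\frac{\mathfrak f_2}{\eta}\Theta_{p/2}$, and for positive $r\in I$,
\[
\chi_r=\frac{\mathfrak f_2}{\eta}\cdot\frac{(p-2r)\Theta_r+2\,\partial\Theta_r}{p},\qquad
\chi_{p-r}=\frac{\mathfrak f_2}{\eta}\cdot\frac{2r\,\Theta_r-2\,\partial\Theta_r}{p}.
\]
\end{proposition}

\begin{proof}
The character of $\Phi(s,\epsilon)$ is $\varphi(s)=q^{s^2/2p}\,\mathfrak f_2/\eta$. By Theorem
\ref{main}, every nonzero subquotient of $N(s,1)$ has a vector of weight less than
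$\frac c{24}+\frac p2$. So $N(s,1)$ has a finite composition series in the category of modules graded
by charge. By \eqref{blocks}, each factor is some $L(U_t)$, with a charge grading that is unique up
to a shift. If $t\in J$, its top component occupies two adjacent charges. By (L),
$t\equiv\pm s\pmod p$.

For $s=p/2$ this forces $|t|=p/2$. The lowest weight space of $N(p/2,1)$ is two-dimensional, so
this module is irreducible. This gives $\chi_{p/2}$.

Let $s=\pm r$ with $r\in I$ positive. Then $|t|=r$ or $|t|=p-r$. Exactly one factor has $|t|=r$,
since the lowest weight space is a line. The weight $\frac c{24}+\frac{(p-r)^2}{2p}$ occurs only in
charges $0$ and $\mp1$, and in the latter with multiplicity one. So at most one factor has
$|t|=p-r$. Such a factor occurs in $N(r,1)$, by the proof of Proposition \ref{modules}. It then
occurs in $N(-r,1)$ too, because the two modules have the same character.

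Let $\Lambda_k$, $k\in\Z$, be the characters of the charge components of the first factor, with its
top in charge $0$. Let $\Pi_k$, $k\in\hf+\Z$, be those of the second, with its top in charges
$\pm\hf$. We have shown that
\[
\varphi(r+kp)=\Lambda_k+\Pi_{k+1/2},\qquad \varphi(-r+kp)=\Lambda_k+\Pi_{k-1/2}.
\]
This is the usual telescoping situation of a Felder complex \cite{Fe}. Subtract, multiply by $k$ and
sum over $k$. The result is $\chi_{p-r}=-2\sum_kk\,\varphi(r+kp)$, and hence
$\chi_r=\sum_k(2k+1)\varphi(r+kp)$. These are the stated formulas.
\end{proof}

\begin{theorem}[{\cite[Theorem 1.2]{AM2}}]
The $SL(2,\Z)$-closure of the span of the irreducible characters, supercharacters and
$\sigma$-twisted characters of $\SW$ has dimension $9m+3$.
\end{theorem}

\begin{proof}
Let $\mathcal T_0,\mathcal T_1,\mathcal T_2$ be the spans of the three families
\[
\tfrac{\mathfrak f_0}{\eta}\Theta_r\ \ (r\in\Z),\qquad
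\tfrac{\mathfrak f_1}{\eta}\Theta^-_r\ \ (r\in\Z),\qquad
\tfrac{\mathfrak f_2}{\eta}\Theta_r\ \ (r\in\hf+\Z).
\]
Define $\mathcal D_i$ in the same way with $\partial\Theta$ in place of $\Theta$. The untwisted
characters and supercharacters computed in \cite{AM1} span $\mathcal T_0+\mathcal D_0$ and
$\mathcal T_1+\mathcal D_1$. By Proposition \ref{charprop}, the twisted characters span
$\mathcal T_2+\mathcal D_2$.

The substitution $\tau\mapsto\tau+1$ permutes the $\mathcal T_i$, and also the $\mathcal D_i$, by
exchanging the indices $0$ and $1$. By Poisson summation, $S\colon\tau\mapsto-1/\tau$ maps
$\mathcal T_i$ onto $\mathcal T_{i'}$ and $\mathcal D_i$ onto $\tau\mathcal D_{i'}$, where $i\mapsto i'$
exchanges $1$ and $2$. So the closure is $\mathcal H_0+\mathcal H_1+\mathcal H_2$, where
$\mathcal H_i=\mathcal T_i+\mathcal D_i+\tau\mathcal D_i$.

It suffices to take $0\le r\le p/2$. Different values of $r$ in this range involve disjoint sets of
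powers of $q$ in the theta series. The series $\partial\Theta_r$ and $\partial\Theta^-_r$ that occur
vanish for $r=0$ and $r=p/2$. Otherwise they are not proportional to $\Theta_r$ and $\Theta_r^-$.
Hence $\dim\mathcal H_i=(m+1)+m+m$.

Finally, $16p$ times an exponent of $q$ is an odd integer in $\mathcal H_0+\mathcal H_1$ and an even
integer in $\mathcal H_2$. So $\mathcal H_2\cap(\mathcal H_0+\mathcal H_1)=0$. Applying $S$ gives
$\mathcal H_1\cap\mathcal H_0=0$. The sum is therefore direct, of dimension $3(3m+1)$.
\end{proof}

\section{Conclusion}

The argument identifies all the matrix blocks of $A_\sigma(\SW)$, and its bound $12m+8$ is sharp by
\cite{AM3}. Equality amounts to the statement that the first factor in \eqref{blocks} is all of
$\C[x]/(b^2)$, and it implies the existence of logarithmic twisted modules. The classification does
not need this lower bound, and we have not reproved it.

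\end{document}
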